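# The Limit of Buffering Is a Birthday Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Yi and Zhang proved a three-part tradeoff between the costs of insertions and successful lookups in an external hash table with a memory buffer. We derive all three parts from one inequality with a one-page proof. The proof cuts every bucket into small pieces and applies a birthday bound to the pieces. It also strengthens the theorem. For $c>1$, lookup cost $1+O(b^{-c})$ forces insertion cost $1-O(b^{-(c-1)/2})$, in place of $1-O(b^{-(c-1)/4})$, and it does so under weaker hypotheses.

## 1. The model and the results

### The model

We use the model of Wei, Yi and Zhang [1].

- Keys are words of $w=\log_2 u$ bits. As in [1], we identify an item with its hash value.
- The memory has $m$ words. It therefore holds at most $m$ keys and has at most $2^{mw}$ states.
- The disk has any number of blocks, each holding at most $b$ keys. An I/O accesses one block, and computation in memory is free.
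- Keys are indivisible. A key enters the system when it is inserted, and afterwards it can only be moved or copied whole. A successful lookup must find its key in memory or in a block that it reads.

We insert $n$ keys into an empty table and write $n\,t_u$ for the expected total number of I/Os. The table has *lookup cost* $t_q$ if, for each $k\le n$, looking up a uniformly random stored key after $k$ insertions takes at most $t_q$ I/Os in expectation. The table may use random coins that are independent of the input. Asymptotic statements are for $b\to\infty$.

### Previous results

The main theorem of [1] is the following. Statements and numbering refer to the arXiv version.

**Theorem 1 (Wei, Yi and Zhang).** *Let $c>0$ be a constant, and let $b>w$, $u>n^3$ and $n=\Omega(mb^{1+2c})$. Insert $n$ independent uniformly random keys, and suppose that $t_q\le 1+O(b^{-c})$.*

1. *If $c>1$, then $t_u\ge 1-O(b^{-(c-1)/4})$.*
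2. *If $c=1$, then $t_u=\Omega(1)$.*
3. *If $c<1$, then $t_u=\Omega(b^{c-1})$.*

The proof in [1] classifies address functions as good or bad, shows that the table usually uses a good one, and analyses two balls-and-bins games against an adversary. It uses four lemmas, three Chernoff bounds and a separate choice of parameters for each part. I know of no simpler proof of this theorem in the literature.

Later, Yi and Zhang [2], Verbin and Zhang [3], and Iacono and Pătraşcu [4] proved cell-probe lower bounds for dynamic membership. The last of these papers simplifies and extends [3]. These bounds do not assume indivisibility, but they do not imply Theorem 1, because they also charge for unsuccessful lookups. The distinction matters. They show that $t_u=o(1)$ forces the query cost to be bounded away from 1, whereas for successful lookups [1] achieves $t_u=o(1)$ together with $t_q=1+o(1)$.

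### What is new

The contribution of this paper is a short, self-contained proof of the following inequality.

**Theorem 2.** *Insert any fixed or random set of $n$ distinct keys in uniformly random order. Suppose that $t_q\le 1+\delta$ with $\delta\ge0$, and put $\eta=\delta+m(w+2)/n$. Then for every integer $g\ge1$,*

$$\lceil b/g\rceil\cdot t_u\;\ge\;1-6\sqrt{g\eta}.$$

Taking $g=b$ gives part 1 of Theorem 1, and taking $g=\Theta(b^c)$ gives parts 2 and 3. Section 3 does this calculation. The result is stronger than Theorem 1 in three ways.

- The exponent in part 1 improves from $(c-1)/4$ to $(c-1)/2$. I do not claim that this exponent is optimal.
- It suffices that $n=\Omega(mwb^{c})$.
- The key set is arbitrary, and only its order has to be random.

## 2. Proof of Theorem 2

Put $\theta=\lceil b/g\rceil$ and $\Delta=\eta n=\delta n+2m+mw$.

Fix integers $1\le s\le k\le n$, and consider the table after $k$ insertions. Let $X$ be the set of keys inserted so far, and call the last $s$ of them *recent*. Let $W$ be the number of block writes made during the last $s$ insertions.

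For each possible memory state $\sigma$, let $f_\sigma(x)$ be the address of the first block read by a lookup of $x$ that starts in state $\sigma$. If the lookup reads nothing, set $f_\sigma(x)=1$. Call $\{x\in X: f_\sigma(x)=i\}$ the *bucket* of block $i$.

**Sort each bucket by key value and cut it into consecutive pieces of $g$ keys**, the last piece possibly smaller. The pieces depend on $\sigma$, on the set $X$ and on the coins, but not on the insertion order. Let $H_\sigma$ be the number of pieces that contain a recent key.

Let $\tau$ be the actual memory state. We bound $H_\tau$ from above in terms of the writes, and from below by a birthday bound.

### Step 1. Few keys are misplaced

Call $x\in X$ *misplaced* if block $f_\tau(x)$ does not contain it, and let $N$ be the number of misplaced keys. Except for the at most $m$ keys in memory, each key costs at least one I/O to look up, and each misplaced key costs at least two. The costs of the $k$ possible lookups therefore add up to at least $k+N-2m$. Their expected sum is at most $(1+\delta)k$, so

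$$\mathbb E N\le \delta n+2m. \tag{1}$$

### Step 2. Pieces with recent keys are paid for by writes or misplaced keys

We claim that in every execution

$$H_\tau\le \theta W+N. \tag{2}$$

Consider the bucket of block $i$ under $f_\tau$, and let $N_i$ be its number of misplaced keys.

- Suppose block $i$ was written during the last $s$ insertions. The bucket has at most $b+N_i$ keys, so it has at most $\lceil (b+N_i)/g\rceil\le\theta+N_i$ pieces.
- Otherwise block $i$ contains no recent key. Every recent key in the bucket is then misplaced, so at most $N_i$ of its pieces contain a recent key.

Summing over $i$ gives (2).

### Step 3. Recent keys rarely share a piece

Fix a state $\sigma$. Condition on the set $X$ and on the coins, but not on $\tau$. The pieces for $\sigma$ are now fixed, while the insertion order of $X$ is still uniform.

Reveal the recent keys one at a time, newest first. Call a key a *repeat* if its piece contains a previously revealed key. There are exactly $s-H_\sigma$ repeats, and the first key is not one of them.

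After $j<s$ keys have been revealed, the next key is uniform among the remaining $k-j$ keys. At least $k-jg$ of these lie in pieces with no revealed key. So, whatever has been revealed, the next key is a repeat with probability at most $jg/k$. This is at most $p:=g(s-1)/k$. Hence

$$\mathbb E\,2^{\,s-H_\sigma}\le(1+p)^{s-1}\le 4^{\,p(s-1)}.$$

This holds for all $X$ and all coins, so it also holds unconditionally.

The actual state $\tau$ may depend on the order, but it is one of at most $2^{mw}$ states. By Jensen's inequality,

$$2^{\,s-\mathbb E H_\tau}\;\le\;\mathbb E\,2^{\,s-H_\tau}\;\le\;\sum_\sigma\mathbb E\,2^{\,s-H_\sigma}\;\le\;2^{mw}\,4^{\,p(s-1)}.$$

Taking logarithms gives

$$s-\mathbb E H_\tau\le mw+2g(s-1)^2/k. \tag{3}$$

### Step 4. Adding up

Let $T(k)$ be the expected number of writes in the first $k$ insertions, and let $D(k)=k-\theta T(k)$. Since $\mathbb EW=T(k)-T(k-s)$, inequalities (1), (2) and (3) give

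$$D(k)-D(k-s)\;=\;s-\theta\,\mathbb EW\;\le\;\Delta+2g(s-1)^2/k \tag{4}$$

for all $1\le s\le k\le n$.

We show by induction on $k$ that $D(k)\le 6\sqrt{g\Delta k}$. For $0\le k\le g\Delta$, this follows from $D(k)\le k$. For larger $k$, take $s=\lceil\sqrt{\Delta k/g}\,\rceil$, which lies between $1$ and $k$. The right side of (4) is then at most $3\Delta$. Also,

$$\sqrt{k-s}\;\le\;\sqrt k-\frac{s}{2\sqrt k}\;\le\;\sqrt k-\frac12\sqrt{\Delta/g}.$$

Therefore

$$D(k)\;\le\;6\sqrt{g\Delta}\,\sqrt{k-s}+3\Delta\;\le\;6\sqrt{g\Delta k}.$$

At $k=n$ this says $\theta T(n)\ge n-6n\sqrt{g\eta}$. Since $T(n)\le n\,t_u$, the theorem follows. $\blacksquare$

## 3. Proof of Theorem 1

As in [1], take the random keys to be distinct; the remark below justifies this. Given their set, their order is uniform, so Theorem 2 applies.

The hypotheses $b>w$ and $n=\Omega(mb^{1+2c})$ imply $n=\Omega(mwb^c)$, and this is all we use from them. Together with $\delta=O(b^{-c})$, it gives $\eta\le Kb^{-c}$ for some constant $K$.

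**Part 1 ($c>1$).** Take $g=b$. Then

$$t_u\;\ge\;1-6\sqrt K\,b^{-(c-1)/2}\;\ge\;1-O(b^{-(c-1)/4}).$$

**Parts 2 and 3 ($0<c\le1$).** Take $g=\lfloor b^c/(144K)\rfloor$, which is positive for large $b$. Then $6\sqrt{g\eta}\le\frac12$, so

$$t_u\;\ge\;\frac1{2\lceil b/g\rceil}\;=\;\Omega(b^{c-1}).$$

For $c=1$ this is $\Omega(1)$, whatever the constant in $t_q\le1+O(1/b)$. $\blacksquare$

**Remark (distinct keys).** Since $u>n^3$, the keys are distinct with probability at least $1-1/(2n)$. Conditioning on this event multiplies the expectation of any nonnegative cost by at most $1+1/n$. It therefore adds $O(1/n)$ to $\delta$, and it weakens the resulting bound on $t_u$ by a factor of at most $1+1/n$. Both changes are absorbed in the bounds above, because $1/n=O(b^{-c})$.

## 4. What was borrowed and what was removed

Three ingredients come from [1]: describing a lookup by one of $2^{mw}$ address functions, the count in Step 1, and charging a batch of insertions for the blocks that its keys must reach. Revealing a random order from the end is the standard device of backwards analysis [5]. The use of Jensen's inequality in Step 3 is the standard way to bound an expected maximum [6, §2.5]. The proof does not rely on any result from these sources.

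The simplification comes from cutting the buckets of the *stored set* into pieces. In [1], one instead measures the fraction of the *universe* that is sent to each block. The change has three effects.

- **No good and bad functions.** Pieces are small for every address function. The extra pieces of an oversized bucket are charged to its own misplaced keys. This deterministic count replaces Lemma 2 of [1].
- **No separate dense case.** When $c<1$, many recent keys may share a block, and [1] needs a second balls-and-bins game for this. Here we only make the pieces smaller. One birthday estimate replaces Lemmas 3 and 4 of [1].
- **No failure events.** Inequality (2) is linear and always holds, so expectations suffice. This removes Lemma 1 of [1] and all the Chernoff bounds.

## References

[1] Z. Wei, K. Yi and Q. Zhang. Dynamic external hashing: the limit of buffering. *SPAA*, 2009. arXiv:0811.3062.

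[2] K. Yi and Q. Zhang. On the cell probe complexity of dynamic membership. *SODA*, 2010.

[3] E. Verbin and Q. Zhang. The limits of buffering: a tight lower bound for dynamic membership in the external memory model. *STOC*, 2010.

[4] J. Iacono and M. Pătraşcu. Using hashing to solve the dictionary problem (in external memory). *SODA*, 2012. arXiv:1104.2799.

[5] R. Seidel. Backwards analysis of randomized geometric algorithms. In *New Trends in Discrete and Computational Geometry*, Springer, 1993.

[6] S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities: A Nonasymptotic Theory of Independence*. Oxford University Press, 2013.
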